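\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\E}{\mathcal{E}}

\title{Isometries of arbitrary sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carnot-Carath\'eodory distance, isometry, Myers--Steenrod theorem, singular point, Carnot algebra}

\begin{document}

\begin{abstract}
We prove the Myers--Steenrod theorem for every smooth sub-Riemannian manifold. Distance preserving bijections are smooth diffeomorphisms, and they form a Lie group acting smoothly and properly. No equiregularity, constancy of rank, completeness or choice of complement is needed. We then study the largest dimension of this group in rank $k$ and dimension $n$. We express it through Carnot algebras for all $k$ and $n$, and evaluate it for $k=2$, for $n\ge (k+2)^4$, and for $k\geq 10$ with $n<k(k-1)(2k+5)/6$.
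\end{abstract}

\maketitle

\section{Introduction}\label{S:ID}

The symmetries of a Riemannian manifold can be defined through its metric tensor or through its distance function. Myers and Steenrod \cite{MS} proved that the two definitions agree and that the resulting group is a Lie group. This is what allows differential methods to be applied to metric symmetries.

The same question is harder for a sub-Riemannian distance, because minimizing curves need not solve the geodesic equation and the exponential map is singular at the origin. Strichartz \cite{Str} studied smooth isometries under strong bracket generation, and Hamenst\"adt \cite{Ham} proved smoothness when all geodesics are normal. Hladky \cite{Hl} considered complete manifolds whose horizontal bundle has a fixed complement. He showed that the smooth isometries preserving the complement form a Lie group, that they are determined by their horizontal differential at a point, and that in rank $k$ and dimension $n$ the group has dimension at most $n+\binom k2$.

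The strongest regularity theorem that we know of is due to Capogna and Le Donne \cite{CL}. They proved that a metric isometry is smooth wherever the structure is equiregular, and obtained the Lie group property and determination by the horizontal differential for equiregular manifolds. Their proof needs smooth volume forms that correspond under the isometry. The Popp measures serve on the regular set, and smoothness at singular points was left open. (The recently announced proof of the Hilbert--Smith conjecture \cite{OA} would make the isometry group a Lie group in general, but says nothing about smoothness of the isometries. We do not use it.) As for dimension, the bound $n+\binom k2$ is attained by the model spaces of \cite{Gr,BG}, and sharp bounds for contact structures are given in \cite{Hl,GK}.

In this paper we remove all of these hypotheses. Section \ref{S:BD} fixes the definitions, which allow the rank to vary. In Section \ref{S:Iso} we prove the main result, Theorem \ref{T:MS}: \emph{every metric isometry between sub-Riemannian manifolds is smooth}. The proof uses distance functions as coordinates, as in a standard Riemannian argument \cite{Pe}. The new point is that Agrachev's theorem on points of smoothness \cite{Ag} supplies such coordinates at every point, singular or not, simultaneously on the source and the target. It follows that the isometries form a Lie group, and that in constant rank one complement is preserved by all of them. In Section \ref{S:Dim} we find the optimal dimension bound for every $k$ and $n$ as a maximum over Carnot algebras, and evaluate it in Theorem \ref{T:values}. The evaluation is not complete: for each $k\ge3$ it leaves finitely many $n$ undecided, and for $k\geq10$ it leaves two possible values for each such $n$. Section \ref{S:Ex} contains examples.

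\section{Basic Definitions}\label{S:BD}

\begin{defn}\label{D:sR}
A \emph{sub-Riemannian manifold} is a connected smooth manifold $M$, without boundary, with smooth vector fields $X_1,\dots,X_N$ whose iterated brackets span every tangent space. We give $H_pM=\operatorname{span}\{X_i(p)\}$ the Euclidean norm
\[ |v|=\min\Big\{|u| \colon u\in\R^N,\ \sum u_iX_i(p)=v\Big\}. \]
The \emph{rank} of $M$ is $k=\max_p\dim H_pM$, and $n=\dim M$. The \emph{distance} $d(x,y)$ is the infimum of the lengths of horizontal curves of bounded speed from $x$ to $y$.
\end{defn}

Every bracket generating subbundle with a smooth inner product arises in this way: embed it isometrically in a trivial bundle and project the constant frame onto it. Let $H^j_p$ be the span at $p$ of the brackets of length at most $j$. A point is \emph{regular} if every $\dim H^j$ is constant near it, and \emph{singular} otherwise. Regular points form an open dense set, and $M$ is \emph{equiregular} if all of its points are regular.

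The \emph{Hamiltonian} is the function $h(\lambda)=\frac12\sum\lambda(X_i)^2$ on $T^*M$. Knowing $h$ is equivalent to knowing the spaces $H_pM$ with their norms. We call $M$ \emph{analytic} if the manifold and $h$ are real analytic.

\begin{defn}\label{D:iso}
A \emph{metric isometry} is a bijection that preserves $d$. A \emph{smooth isometry} is a smooth diffeomorphism that preserves $h$. As in \cite{Hl}, $\Iso^*(M)$ denotes the group of smooth isometries of $M$. If a complement $TM=HM\oplus VM$ is given, then $\Iso(M)$ is the subgroup preserving $VM$. A subscript $p$ denotes the stabilizer of $p$.
\end{defn}

\begin{lemma}\label{L:slope}
Smooth isometries are metric isometries. Conversely, a distance preserving smooth diffeomorphism between open subsets of sub-Riemannian manifolds preserves $h$.
\end{lemma}

\begin{proof}
The first claim holds because $d$ depends only on $h$. The second follows from the formula, valid for smooth functions $f$,
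\[ \sqrt{2h(D_xf)}=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}. \]
To get $\geq$, integrate $Df$ along nearly minimizing curves from $x$. To get $\leq$, follow the flow of $\sum u_iX_i$, where $u$ is a unit vector parallel to $(X_if(x))_i$.
\end{proof}

Put $\delta=\frac12d^2$ and $\mathcal U=L^2([0,1],\R^N)$. For a \emph{control} $u\in\mathcal U$, let $\E(x,u)=\gamma(1)$, where $\dot\gamma=\sum u_iX_i(\gamma)$ and $\gamma(0)=x$. Let $\Phi_t$ be the Hamiltonian flow of $h$ and let $\pi\colon T^*M\to M$ be the projection. When $\Phi_1\lambda$ is defined, put
\[ \exp\lambda=\pi\Phi_1\lambda,\qquad u_\lambda(t)=\big((\Phi_t\lambda)(X_i)\big)_{i=1}^N. \]
The restriction of $\exp$ to $T_q^*M$ is written $\exp_q$. We use the following standard facts \cite[Chapters 3, 4 and 8]{ABB}.

\begin{itemize}
\item[(F1)] The distance $d$ induces the manifold topology, and $\delta(x,y)$ is the infimum of $\frac12\|u\|^2$ over the controls with $\E(x,u)=y$. A control attaining the infimum is called a \emph{minimizer}. One exists if $d(x,y)<r$ and the closed ball $\bar B(x,r)$ is compact.
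\item[(F2)] The map $\E$ is smooth on an open subset of $M\times\mathcal U$, and $D_x\E$ is invertible. If $x_j\to x$, $u_j\to u$ weakly, and the trajectories stay in a fixed compact set, then $\E(x_j,u_j)\to\E(x,u)$.
\item[(F3)] Let $A(x,u)\colon T_x^*M\to\mathcal U$ be the adjoint of $(D_x\E)^{-1}D_u\E$. Then $A(x,u)\lambda=u$ if and only if $u=u_\lambda$. In that case
\[ \E(x,u)=\exp\lambda,\qquad \Phi_1\lambda=\lambda\circ(D_x\E)^{-1},\qquad \tfrac12\|u\|^2=h(\lambda). \]
\end{itemize}

We call $u$ \emph{nonsingular} at $x$ if $A(x,u)$ is injective. This is an open condition on $(x,u)$. By the Lagrange multiplier rule and (F3), a nonsingular minimizer equals $u_\lambda$ for exactly one $\lambda\in T_x^*M$.

\begin{lemma}\label{L:mult}
Let $u$ be a minimizer from $x$ to $y$. Suppose that $a$ is smooth near $y$ and that $\delta(x,\cdot)-a$ has a local minimum at $y$. Then $\lambda=\Phi_{-1}(D_ya)$ is defined, it lies in $T^*_xM$, and $u=u_\lambda$. In particular the minimizer is unique.
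\end{lemma}

\begin{proof}
Since $\frac12\|v\|^2\geq\delta(x,\E(x,v))$, with equality at $v=u$, the function $v\mapsto\frac12\|v\|^2-a(\E(x,v))$ has a local minimum at $u$. Hence $u=A(x,u)\lambda$ with $\lambda=D_ya\circ D_x\E$. Now apply (F3).
\end{proof}

\section{The group $\Iso^*(M)$}\label{S:Iso}

Fix any point $q\in M$ and a radius $r$ for which $\bar B(q,r)$ is compact, and write $B$ for the open ball $B(q,r)$. Our first aim is to build coordinates at $q$ from distances to points of $B$.

\begin{lemma}\label{L:compact}
Let $p\in B$, let $(x_j,y_j)\to(q,p)$, and let $u_j$ be a minimizer from $x_j$ to $y_j$. Then a subsequence converges in norm to a minimizer $u$ from $q$ to $p$. If $u=u_\lambda$ is nonsingular, then along this subsequence we eventually have $u_j=u_{\lambda_j}$, with $\lambda_j\to\lambda$.
\end{lemma}

\begin{proof}
We have $\|u_j\|=d(x_j,y_j)\to d(q,p)<r$, so the trajectories eventually lie in $\bar B(q,r)$. By (F2), the limit $u$ of a weakly convergent subsequence joins $q$ to $p$. Thus $d(q,p)\le\|u\|\le\lim\|u_j\|=d(q,p)$. So $u$ is a minimizer and the convergence is in norm.

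If $u$ is nonsingular, then so is $u_j$ for large $j$. In a chart, with $A_j=A(x_j,u_j)$, its covector is $\lambda_j=(A_j^*A_j)^{-1}A_j^*u_j$, and this tends to $\lambda$.
\end{proof}

Let $\Sigma_q$ be the set of $p\in B$ such that $\delta$ is smooth on a neighborhood of $(q,p)$ in $M\times M$. When $M$ is analytic, we require $\delta$ to be analytic there.

The next result is due to Agrachev and builds on work of Rifford and Tr\'elat \cite{RT}. It is stated in the arXiv version of \cite{Ag} for complete manifolds of constant rank; see also \cite[Chapter 11]{ABB}. Since we need it jointly in both variables and without those assumptions, we include a proof. The first step is Agrachev's argument.

\begin{prop}\label{P:Ag}
The set $\Sigma_q$ is open and dense in $B$.
\end{prop}

\begin{proof}
Openness is clear. Let $O\subset B$ be open and nonempty. Call $y\in O$ \emph{supported} if $\delta(q,\cdot)-a$ has a local minimum at $y$ for some smooth $a$. Supported points are dense in $O$. Indeed, on a small closed coordinate ball with center $z$, the continuous function $\delta(q,\cdot)+C|\cdot-z|^2$ has an interior minimum when $C$ is large. By Lemma \ref{L:mult}, a supported point $y$ is reached from $q$ by a unique minimizer $u^y$, and $u^y$ lies in the image of $A(q,u^y)$.

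\emph{Step 1.} Choose a supported point $z$ that maximizes the rank $\rho$ of $A(q,u^z)$. We claim that $\rho=n$. Let $L\subset T_q^*M$ be a complement to $\ker A(q,u^z)$. As supported points $y$ tend to $z$, Lemma \ref{L:compact} gives $u^y\to u^z$. So $A(q,u^y)$ is injective on $L$ for $y$ near $z$, and by maximality of $\rho$ it maps $L$ onto its whole image. Hence $u^y=A(q,u^y)\lambda(y)$ for a unique $\lambda(y)\in L$, and $\lambda(y)\to\lambda(z)$. By (F3), all supported points near $z$ lie in the image under $\exp_q$ of a small closed ball in $L$. If $\dim L=\rho<n$, this image is compact and has measure zero, which contradicts density.

\emph{Step 2.} By Step 1 and Lemma \ref{L:compact}, $z$ has an open neighborhood $O'\subset O$ such that all minimizers from $q$ to points of $O'$ are nonsingular. By Sard's theorem, $O'$ contains a regular value $p$ of $\exp_q$. The set of $\lambda\in T_q^*M$ for which $u_\lambda$ is a minimizer from $q$ to $p$ is discrete, and it is compact by Lemma \ref{L:compact}. List its elements as $\lambda^1,\dots,\lambda^s$.

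The map $\lambda\mapsto(\pi\lambda,\exp\lambda)$ is a local diffeomorphism at each $\lambda^i$. Let $\Lambda^1,\dots,\Lambda^s$ be the local inverses, defined near $(q,p)$ and with disjoint images. By Lemma \ref{L:compact}, for $(x,y)$ near $(q,p)$ every minimizer from $x$ to $y$ is one of the controls $u_{\Lambda^i(x,y)}$. All of these controls join $x$ to $y$, so
\[ \delta=\min_i\, h\circ\Lambda^i\qquad\text{near }(q,p). \]

Within a small open neighborhood of $p$ in $O'$, choose $y$ so that the set of indices attaining this minimum at $(q,y)$ has as few elements as possible. This set can only shrink as $y$ moves slightly, so it is constant near $y$. Therefore $\delta(q,\cdot)$ is smooth near $y$. By Lemma \ref{L:mult} the minimizer from $q$ to $y$ is unique, and being nonsingular it has only one covector. So just one index $i$ attains the minimum, and $\delta=h\circ\Lambda^i$ near $(q,y)$. This function is smooth, and it is analytic if $M$ is. Thus $y\in\Sigma_q\cap O$.
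\end{proof}

\begin{lemma}\label{L:coord}
Every nonempty open set $O\subset\Sigma_q$ contains points $p_1,\dots,p_n$ such that $\delta(p_1,\cdot),\dots,\delta(p_n,\cdot)$ form a smooth coordinate system near $q$. It is analytic if $M$ is analytic.
\end{lemma}

\begin{proof}
For $p\in O$, let $\eta(p)\in T_q^*M$ be the differential of $\delta(p,\cdot)$ at $q$. The map $\eta$ is smooth, by the definition of $\Sigma_q$. Reversing a minimizer from $q$ to $p$ gives a minimizer from $p$ to $q$. Lemma \ref{L:mult}, applied to it with $a=\delta(p,\cdot)$, yields
\[ \pi\Phi_{-1}(\eta(p))=p. \]
So $\eta$ has a smooth left inverse. As $\dim O=\dim T^*_qM$, it is a local diffeomorphism. Its image is therefore open and contains a basis $\eta(p_1),\dots,\eta(p_n)$. The inverse function theorem finishes the proof.
\end{proof}

The freedom to choose $O$ is what makes these coordinates useful for isometries.

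\begin{thm}\label{T:MS}
Let $M$ and $M'$ be sub-Riemannian manifolds, and let $F\colon U\to U'$ be a distance preserving bijection between open sets $U\subset M$ and $U'\subset M'$. Then $F$ is a smooth diffeomorphism and preserves the Hamiltonians. If $M$ and $M'$ are analytic, then so is $F$.
\end{thm}

\begin{proof}
By (F1), $F$ is a homeomorphism. Let $q\in U$ and $q'=F(q)$. Choose $r$ so that $\bar B(q,r)\subset U$ and $\bar B(q',r)\subset U'$ are compact. Then $F$ maps $B(q,r)$ onto $B(q',r)$. By Proposition \ref{P:Ag}, applied on both sides, the open set
\[ O=\Sigma_q\cap F^{-1}(\Sigma_{q'}) \]
is nonempty. Take $p_1,\dots,p_n\in O$ as in Lemma \ref{L:coord}, and put
\[ \varphi=\big(\delta(p_i,\cdot)\big)_{i=1}^n,\qquad \psi=\big(\delta'(F(p_i),\cdot)\big)_{i=1}^n. \]
Then $\varphi$ is a chart at $q$, and $\psi$ is smooth near $q'$ because $F(p_i)\in\Sigma_{q'}$. Since $F$ preserves distances, $\varphi=\psi\circ F$. Hence $F^{-1}=\varphi^{-1}\circ\psi$ near $q'$. This map is smooth, and it is analytic in the analytic case. Exchanging $M$ and $M'$ gives the same conclusion for $F$. Finally, $F$ preserves the Hamiltonians by Lemma \ref{L:slope}.
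\end{proof}

\begin{rem}
By invariance of domain, the theorem applies to every distance preserving map between manifolds of the same dimension. It fails for unequal dimensions, since there are length minimizing curves whose arclength parametrization is not smooth \cite{CJ}.
\end{rem}

\begin{thm}\label{T:Lie}
For every sub-Riemannian manifold $M$, the group of metric isometries equals $\Iso^*(M)$. With the compact-open topology it is a Lie group, it acts smoothly and properly, and it preserves a Riemannian metric on $M$.
\end{thm}

\begin{proof}
The equality follows from Theorem \ref{T:MS} and Lemma \ref{L:slope}. We then quote three classical theorems. The isometry group of a connected, locally compact metric space is locally compact and acts properly \cite[Chapter I, Theorem 4.7 and its proof]{KN}. A locally compact group acting continuously and effectively by smooth diffeomorphisms on a connected manifold is a Lie group, and the action is smooth \cite[Sections 5.1--5.2]{MZ}. A smooth proper action preserves a Riemannian metric \cite[Theorem 4.3.1]{Pa}.
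\end{proof}

In particular, for any complement $VM$ the group $\Iso(M)$ is a closed Lie subgroup of $\Iso^*(M)$. The next corollary shows that a suitable complement loses no isometries. The Riemannian extension was obtained in \cite{CL} for compact groups of isometries of equiregular manifolds.

\begin{cor}\label{C:complement}
If $HM$ has constant rank, then there are a complement $VM$ and a Riemannian extension of the metric on $HM$ that are preserved by every metric isometry. For this complement, $\Iso(M)=\Iso^*(M)$.
\end{cor}

\begin{proof}
Let $g_0$ be an invariant Riemannian metric and let $VM$ be the $g_0$-orthogonal complement of $HM$. Take the orthogonal sum of the given metric on $HM$ and $g_0|_{VM}$.
\end{proof}

\begin{thm}\label{T:rigid}
Let $F$ be a metric isometry of $M$ fixing $p$. If $F_*$ is the identity on $T_pM$, then $F=\mathrm{Id}$. If $\dim HM$ is constant near $p$, it is enough that $F_*$ be the identity on $H_pM$.
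\end{thm}

\begin{proof}
The first claim holds because $F$ is an isometry of a connected Riemannian manifold. For the second, let $K\subset\Iso_p^*(M)$ be the subgroup acting trivially on $H_pM$. It is compact, and it preserves every ball centered at $p$. On a small such ball choose a frame $Y_i$ of $HM$, and average it with respect to the Haar probability measure:
\[ \bar Y_i=\int_K G_*Y_i\,dG. \]
These fields are smooth, horizontal and $K$-invariant, and $\bar Y_i(p)=Y_i(p)$. So they frame $HM$ on a smaller ball $B'$, and they are bracket generating there. By the Chow--Rashevskii theorem, each point of $B'$ is reached from $p$ by composing their flows within $B'$. The group $K$ commutes with these flows and fixes $p$, so it fixes $B'$ pointwise. The first claim now shows that $K$ is trivial.
\end{proof}

\section{Symbol bounds on $\dim\Iso^*(M)$}\label{S:Dim}

Throughout this section $2\le k\le n$ and $E=\R^k$, with its standard inner product.

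\begin{defn}\label{D:sigma}
A \emph{Carnot algebra of type} $(k,n)$ is a graded Lie algebra $\g=\bigoplus_{j\ge1}\g_j$ of dimension $n$ that is generated by $\g_1=E$. Let $K(\g)\subset O(k)$ be the closed subgroup of maps that extend to automorphisms of $\g$, and let $\fk(\g)$ be its Lie algebra. We put
\[ \sigma(k,n)=\max\{\dim\fk(\g)\colon \g\text{ has type }(k,n)\}. \]
A subalgebra $\fk\subset\so(k)$ \emph{occurs in dimension} $n$ if $\fk\subset\fk(\g)$ for some $\g$ of type $(k,n)$.
\end{defn}

Comparing the isotropy group with the automorphisms of the symbol is a familiar idea in the equiregular case; see \cite{LO,Gr}. Section \ref{S:Iso} makes it available in general.

\begin{thm}\label{T:bound}
If $M$ has rank $k$ and dimension $n$, then its group of metric isometries has dimension at most $n+\sigma(k,n)$, and equality forces $M$ to be homogeneous. For every $k$ and $n$, the bound is attained by the group $\Iso(M)$ of a complete complemented manifold.
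\end{thm}

\begin{proof}
The set where $\dim HM=k$ is open, so it contains a regular point $p$. The Lie bracket makes the \emph{symbol} $\g=\bigoplus_j H^j_p/H^{j-1}_p$ into a Carnot algebra of type $(k,n)$, which depends only on $HM$ near $p$. The group $\Iso_p^*(M)$ acts on $\g$ by graded automorphisms that are orthogonal on $\g_1$. The action is faithful by Theorem \ref{T:rigid}, so
\begin{equation}\label{E:isotropy}
\dim\Iso_p^*(M)\le\sigma(k,n).
\end{equation}
The orbit of $p$ has dimension at most $n$, which gives the bound. In the case of equality the orbit is open. It is also closed, by properness, so it is all of $M$.

Conversely, choose $\g$ with $\dim\fk(\g)=\sigma(k,n)$. Give the simply connected group $G$ of $\g$ the left-invariant structure defined by $E$, with the left-invariant complement defined by $\g_{\geq2}$. Then $G$ is complete and $G\rtimes K(\g)\subset\Iso(G)$.
\end{proof}

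\begin{cor}\label{C:Killing}
Let $\mathscr K^*$ be the Lie algebra of all vector fields, complete or not, whose local flows preserve $h$. Then $\dim\mathscr K^*\le n+\sigma(k,n)$.
\end{cor}

\begin{proof}
Suppose that $Z\in\mathscr K^*$ vanishes at $p$, and let $B$ be a relatively compact ball centered at $p$. The flow of $Z$ preserves the lengths of horizontal curves from $p$. It therefore preserves $B$ and defines a one-parameter subgroup of $\Iso_p^*(B)$. By Theorem \ref{T:rigid}, if $Z$ vanishes on a nonempty open subset of $B$, then it vanishes on $B$. So the interior of the zero set of any $Z\in\mathscr K^*$ is closed, and restriction to open sets is injective on $\mathscr K^*$. Now take $p$ regular with $\dim H_pM=k$, and apply \eqref{E:isotropy} to $B$. The fields vanishing at $p$ form a subspace of dimension at most $\sigma(k,n)$ and codimension at most $n$.
\end{proof}

It remains to compute $\sigma$. We do this by deciding in which dimensions the largest subalgebras of $\so(k)$ occur.

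\subsection{Full rotational symmetry}

Put $P=\binom{k+1}2$. We write $\Lambda=\Lambda^2E$, and $S$ for the traceless part of $S^2E$. Thus $\dim\Lambda=P-k$ and $\dim S=P-1$.

Let $\fs=\so(k+1)$ act on $\R^{k+1}=E\oplus\R e_0$. For $v\in E$, define $L_v\in\fs$ by
\[ L_ve_0=v,\qquad L_vw=-\langle v,w\rangle e_0\quad(w\in E). \]
Then $\fs=\fs^-\oplus\fs^+$, where $\fs^-=\{L_v\}\cong E$ and $\fs^+=\so(k)\cong\Lambda$. We have
\begin{equation}\label{E:triple}
[[L_u,L_v],L_w]=\langle u,w\rangle L_v-\langle v,w\rangle L_u.
\end{equation}
The loop algebra
\[ \fn=t\fs^-\oplus t^2\fs^+\oplus t^3\fs^-\oplus t^4\fs^+\oplus\cdots\subset\fs\otimes\R[t] \]
is generated by $\fn_1\cong E$, and $SO(k)$ acts on it by automorphisms. Its truncations $\fn/\fn_{>s}$ show that $\so(k)$ occurs in every dimension $n\geq k$ with $n\equiv0$ or $k \pmod P$. Such truncations appear among the Carnot model spaces of \cite{Gr,BG}.

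\begin{lemma}\label{L:two}
The algebra $\so(2)$ occurs in rank $2$ and dimension $n$ if and only if $n\ne4$.
\end{lemma}

\begin{proof}
If $n=4$, then $\g_2$ is a trivial module and $\g_3$ is a one-dimensional quotient of $E$, which is impossible. The truncations of $\fn$ give all $n\equiv0,2\pmod3$.

The free Lie algebra $\mathfrak f$ on $E$ has first layers of dimensions $2,1,2,3$, and $\mathfrak f_4\cong\R\oplus S$. Dividing $\mathfrak f/\mathfrak f_{>4}$ by the invariant line in $\mathfrak f_4$ gives $n=7$. The kernel $\fr$ of $\mathfrak f\to\fn$ starts in degree $4$, with $\dim\fr_4=2$. So the quotients $\mathfrak f/(\fr_{>4}+\mathfrak f_{>s})$, for $s=5,7,\dots$, give $n=10,13,\dots$.
\end{proof}

The presentation of $\fn$ in the next proof is a special case of the homology computation of Garland and Lepowsky \cite{GL}. We verify it directly.

\begin{lemma}\label{L:loop}
Let $k\ge10$ and $n<n_k:=k(k-1)(2k+5)/6$. Then $\so(k)$ occurs in dimension $n$ if and only if $n\equiv0$ or $k\pmod P$.
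\end{lemma}

\begin{proof}
We use the decompositions into irreducible $SO(k)$-modules
\[ E\otimes E=\Lambda\oplus S\oplus\R,\qquad E\otimes\Lambda=E\oplus\Lambda^3E\oplus Y, \]
where $\dim Y=k(k^2-4)/3$. The tensors $w\otimes(u\wedge v)$ with $u,v,w$ orthonormal span $\Lambda^3E\oplus Y$.

Suppose that $\fk(\g)=\so(k)$. The bracket $E\otimes\Lambda\to\g_3$ kills $\Lambda^3E$, by the Jacobi identity. If it did not kill $Y$, we would have $n\geq P+\dim Y=n_k$. So $\g$ is a quotient of the algebra $\hat\fn$ generated by $E$ subject to the relations $[[u,v],w]=0$ for orthonormal $u,v,w$. By \eqref{E:triple}, $\hat\fn$ maps onto $\fn$. We show that this map is injective. The lemma then follows, since the layers of $\fn$ are irreducible and so its nonzero invariant graded ideals are the $\fn_{>s}$.

Injectivity is clear in degrees at most $3$. Let $D\geq4$ and identify $\hat\fn$ with $\fn$ in degrees below $D$. Then $\hat\fn_D$ is a quotient of $E\otimes\fn_{D-1}$. For any orthonormal basis $e_a$ of $E$, write $x_a^i=t^iL_{e_a}$ and $y_{ab}^i=t^i[L_{e_a},L_{e_b}]$. For distinct $a,b,c$ and $i+j<D$ we have
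\[ [x_a^i,x_b^j]=y_{ab}^{i+j},\quad [y_{ab}^i,x_a^j]=x_b^{i+j},\quad [y_{ab}^i,x_c^j]=0,\quad [y_{ab}^i,y_{bc}^j]=-y_{ac}^{i+j}. \]

If $D$ is odd, take distinct indices $a,b,c,f$. Then $y_{ab}^{D-1}=-[y_{af}^2,y_{fb}^{D-3}]$, and $x_c^1$ commutes with both entries. So $[x_c^1,y_{ab}^{D-1}]=0$, and $\hat\fn_D$ is a quotient of $E$, as required.

If $D$ is even, then for distinct $a,b,c$ and even $i$ with $2\le i\le D-2$,
\[ [x_a^1,x_b^{D-1}]=[x_a^1,[y_{cb}^i,x_c^{D-1-i}]]=[y_{cb}^i,y_{ac}^{D-i}]. \]
Use this once with $i=2$, and once with $i=D-2$ and $a,b$ exchanged. We get $[x_a^1,x_b^{D-1}]+[x_b^1,x_a^{D-1}]=0$, so $S$ does not appear in $\hat\fn_D$.

To exclude the trivial module, let $\theta$ be an invariant linear functional on $\hat\fn_D$, and let $\kappa$ be the Killing form of $\fs$. By Schur's lemma,
\[ \theta([t^iZ,t^{D-i}Z'])=c_i\,\kappa(Z,Z')\qquad(0<i<D) \]
for constants satisfying $c_{D-i}=-c_i$. The form $\kappa([\cdot,\cdot],\cdot)$ is alternating and is nonzero on $\fs^-\times\fs^-\times\fs^+$. So the Jacobi identity in degrees $i$, $1$, $D-i-1$ gives $c_{i+1}=c_i+c_1$ for $1\le i\le D-2$. Hence $-c_1=c_{D-1}=(D-1)c_1$. Thus $c_1=0$ and $\theta=0$, and $\hat\fn_D$ is a quotient of $\Lambda$.
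\end{proof}

\begin{lemma}\label{L:stable}
For $k\geq3$, the algebra $\so(k)$ occurs in every dimension $n\geq(k+2)^4$.
\end{lemma}

\begin{proof}
We enlarge $\fn$ by many central copies of $\Lambda$ and $S$, and use them to adjust the dimension modulo $P$. Let $\mathfrak l=\mathfrak{sl}(E)$, which is $\Lambda\oplus S$ as an $SO(k)$-module. Form the Lie algebra
\[ \mathfrak G=\fs\ltimes\big((\R^{k+1}\otimes\mathfrak l)\oplus\mathfrak z\big). \]
Here $\mathfrak z$ is a central copy of $\mathfrak l$, the algebra $\fs$ acts on the factor $\R^{k+1}$, and
\[ [\xi\otimes C,\xi'\otimes C']=\langle\xi,\xi'\rangle[C,C']\in\mathfrak z. \]
The group $SO(k)$ acts by automorphisms, on all factors at once. The algebra is $\mathbb Z_2$-graded, with odd part $\fs^-\oplus(E\otimes\mathfrak l)$ and even part $\fs^+\oplus(e_0\otimes\mathfrak l)\oplus\mathfrak z$. Its dimension is $P+(k+2)(k^2-1)\le(k+2)^3$.

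Writing $C_0$ for the traceless part of a matrix $C$, define an equivariant map from $E$ to the odd part by
\[ Z_v=L_v+\sum_{a=1}^k e_a\otimes(e_av^{T})_0. \]
Let $\mathfrak h\subset\mathfrak G\otimes\R[t]$ be generated by the elements $tZ_v$, and let $\fr$ be the kernel of the projection $\mathfrak h\to\fn$. For orthonormal $u,v,w$ we compute, modulo $\mathfrak z$,
\begin{align*}
[Z_u,Z_v]&\equiv[L_u,L_v]+e_0\otimes(vu^T-uv^T),\\
[[Z_u,Z_v],Z_w]&\equiv v\otimes uw^T-u\otimes vw^T+w\otimes(uv^T-vu^T),\\
[[[Z_u,Z_v],Z_w],Z_v]&\equiv e_0\otimes uw^T.
\end{align*}
The matrices $uw^T$ span $\mathfrak l$, and $L_v^2e_0=-e_0$. Therefore $t^{i}e_0\otimes\mathfrak l\subset\fr+t^{i}\mathfrak z$ for all even $i\geq4$. Bracketing two such spaces and using $[\mathfrak l,\mathfrak l]=\mathfrak l$, we find that $t^{i}\mathfrak z\subset\fr$ for all even $i\geq8$.

Put $s=2k+4$ and $R=\dim\fr_{\le s}$. Then $\fr_{\le s}$ contains $k-1$ central copies of each of $\Lambda$ and $S$. By the $\mathbb Z_2$-grading,
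\[ R+(k+2)P=\dim\mathfrak h_{\le s}\le(k+2)\dim\mathfrak G\le(k+2)^4. \]
So for $n\geq(k+2)^4$ we can write $n-R=iP+bk+a$ with $i\geq k+2$ and $0\le a,b\le k-1$. Divide $\mathfrak h$ by the ideal $\fr_{>s}+\mathfrak h_{>2(i+a+b)}$, and then by $a$ central copies of $S$ and $b$ central copies of $\Lambda$. The result is an $SO(k)$-invariant Carnot algebra of dimension
\[ R+(i+a+b)P-a(P-1)-b(P-k)=n.\qedhere \]
\end{proof}

\subsection{Smaller symmetry groups}

From now on, write
\begin{equation}\label{E:div}
n-1=j(k-1)+m,\qquad 0\le m\le k-2.
\end{equation}

\begin{lemma}\label{L:kminus1}
Let $k\geq10$. The standard subalgebra $\so(k-1)$ occurs in dimension $n$ if and only if $m\le\binom j2$. This inequality holds whenever $n>\binom k2$.
\end{lemma}

\begin{proof}
If $n-1\geq\binom k2$, then $j\geq\lfloor k/2\rfloor\geq5$, so $m\le k-2\le2j-1\le\binom j2$. This proves the last claim. Write $E=W\oplus\R\nu$, where $\so(k-1)$ kills $\nu$.

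Suppose that $m\le\binom j2$. Let $U$ have basis $f_1,\dots,f_j$, and let $\nu$ act on $U$ by $\nu f_i=f_{i+1}$, with $f_{j+1}=0$. Make $(W\otimes U)\oplus\Lambda^2U$ a two-step nilpotent algebra by setting
\[ [w\otimes f,w'\otimes f']=\langle w,w'\rangle f\wedge f'. \]
Its semidirect product with $\R\nu$ is graded by $\deg f_i=i$ and $\deg\nu=1$, and is generated by $\nu$ and $W\otimes f_1$. It is an $\so(k-1)$-invariant Carnot algebra of dimension $1+j(k-1)+\binom j2$. Removing elements of $\Lambda^2U$ one at a time, from the highest degree down, gives invariant quotients of every dimension down to $1+j(k-1)$.

Conversely, let $\so(k-1)\subset\fk(\g)$. Suppose first that $\g$ contains an irreducible module other than $\R$ and $W$. One of lowest degree lies in $W\otimes W$, so it has dimension at least $\binom{k-1}2$. Then $n>\binom k2$, and the inequality holds.

Otherwise $\g=\mathfrak m\oplus\mathfrak c$, where $\mathfrak c$ is the space of invariants and $\mathfrak m\cong W\otimes U'$, with $\dim U'=j'$. Since $[\mathfrak c,\mathfrak m]\subset\mathfrak m$, the space $\mathfrak m+[\mathfrak m,\mathfrak m]$ is an ideal. The quotient is generated by $\nu$, so it has dimension at most one. The invariants in $[\mathfrak m,\mathfrak m]$ are images of the invariants in $\Lambda^2\mathfrak m$, which form a copy of $\Lambda^2U'$. Hence $n-1=j'(k-1)+m'$ with $0\le m'\le\binom{j'}2$. Comparing with \eqref{E:div} gives $j'\le j$ and $m\le m'\le\binom j2$.
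\end{proof}

The following gap lemma is of a classical kind, going back to \cite{MSa}. We indicate how it follows from the classification of compact simple Lie algebras.

\begin{lemma}\label{L:gap}
For $k\geq10$, a subalgebra $\fk\subset\so(k)$ with $\dim\fk>\binom{k-2}2$ is conjugate to $\so(k)$, $\so(k-1)$ or $\so(2)\oplus\so(k-2)$.
\end{lemma}

\begin{proof}
We first show that for $l\geq9$, a proper irreducible subalgebra $\mathfrak a\subset\so(l)$ has dimension at most $\binom{l-2}2$. Note that $l^2/4\le\binom{l-2}2$.

If $\mathbb C^l$ is reducible, then $\mathfrak a\subset\mathfrak u(l/2)$ and $\dim\mathfrak a\le l^2/4$. Otherwise $\mathfrak a$ is semisimple. If it is not simple, then $\mathbb C^l=\mathbb C^a\otimes\mathbb C^b$ with $a,b\geq2$, and each factor is orthogonal or symplectic. Then
\[ \dim\mathfrak a\le\tbinom{a+1}2+\tbinom{b+1}2\le 3+l(l+2)/8\le l^2/4. \]
Now let $\mathfrak a$ be simple with $\dim\mathfrak a>\binom{l-2}2\geq21$. The smallest nontrivial real representations of $\mathfrak{su}(r)$ $(r\geq5)$, $\mathfrak{sp}(r)$ $(r\ge3)$, $\mathfrak f_4$, $\mathfrak e_6$, $\mathfrak e_7$, $\mathfrak e_8$ have dimensions $2r$, $4r$, $26$, $54$, $112$, $248$. In each case $\dim\mathfrak a\le l^2/4$, a contradiction. The only remaining possibility is $\mathfrak a\cong\so(l-1)$, and this algebra has no irreducible representation of dimension $l$.

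Thus an irreducible $\fk$ equals $\so(k)$. If $\fk$ preserves a subspace of dimension $a$ with $2\le a\le k/2$, then $\dim\fk\le\binom a2+\binom{k-a}2$. This forces $a=2$ and $\fk=\so(2)\oplus\so(k-2)$. In the remaining case $\fk$ preserves a line and is irreducible on its orthogonal complement, so $\fk=\so(k-1)$.
\end{proof}

\begin{thm}\label{T:values}
The optimal bound $n+\sigma(k,n)$ of Theorem \ref{T:bound} is given as follows.
\begin{enumerate}
\item $\sigma(2,n)=1$ for $n\neq4$, and $\sigma(2,4)=0$.
\item For $k\geq3$, $\sigma(k,n)=\binom k2$ if $n\geq(k+2)^4$ or if $n\equiv0$ or $k\pmod{\binom{k+1}2}$.
\item For $k\geq10$ and $n<k(k-1)(2k+5)/6$, with $j$ and $m$ as in \eqref{E:div}, the value is given by the first applicable line of
\[ \sigma(k,n)=\begin{cases}
\binom k2&\text{if } n\equiv0\text{ or }k\pmod{\binom{k+1}2},\\[2pt]
\binom{k-1}2&\text{if } m\le\binom j2,\\[2pt]
\binom{k-2}2&\text{if } n=k+2,\\[2pt]
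\binom{k-2}2+1&\text{otherwise.}
\end{cases} \]
\item For $k\geq10$ and $n\geq k(k-1)(2k+5)/6$, $\sigma(k,n)$ is $\binom k2$ or $\binom{k-1}2$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Lemma \ref{L:two}. Part (2) follows from Lemma \ref{L:stable} and the truncations of $\fn$. Part (4) follows from Lemmas \ref{L:kminus1} and \ref{L:gap}.

For (3), take the direct sum of the abelian algebra $\R^{k-2}$ and a Carnot algebra of type $(2,n-k+2)$. This shows that $\so(k-2)$ occurs in every dimension. By Lemma \ref{L:two}, it also shows that $\so(2)\oplus\so(k-2)$ occurs whenever $n\neq k+2$.

The latter algebra does not occur when $n=k+2$. Its irreducible summands in $\Lambda$ are $\R$, $\R^2\otimes\R^{k-2}$ and $\Lambda^2\R^{k-2}$, so $\g_2$ would be the trivial line. Then $\g_3$ would be a one-dimensional quotient of $E=\R^2\oplus\R^{k-2}$, and there is none. The formula now follows from Lemmas \ref{L:loop}, \ref{L:kminus1} and \ref{L:gap}.
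\end{proof}

\section{Examples}\label{S:Ex}

\subsection{The Martinet structure}

On $\R^3$ take $X_1=\partial_x$ and $X_2=\partial_y+\frac{x^2}2\partial_z$. The rank is constant, but the plane $\Pi=\{x=0\}$ consists of singular points. The translations in $y$ and $z$ are isometries, as are the reflections $(x,y,z)\mapsto(-x,y,z)$ and $(x,y,z)\mapsto(x,-y,-z)$.

These generate all metric isometries. Indeed, by Theorem \ref{T:MS} a metric isometry is smooth, so it preserves the singular set $\Pi$. After a translation it fixes the origin. It then preserves the line $H_0M\cap T_0\Pi=\R\partial_y$, so it acts on $H_0M$ by a diagonal matrix with entries $\pm1$. Each such matrix is realized by a product of the reflections. Theorem \ref{T:rigid}, applied at this singular point, proves the claim.

\subsection{The Grushin plane}

On $\R^2$ take $X_1=\partial_x$ and $X_2=x\partial_y$. The rank drops along $x=0$, and Theorems \ref{T:MS} and \ref{T:Lie} still apply. The isometry $(x,y)\mapsto(x,-y)$ fixes the origin and acts trivially on $H_0M=\R\partial_x$. So the rank hypothesis in the second part of Theorem \ref{T:rigid} cannot be removed.

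\subsection{Manifolds of rank ten}

For $k=10$, the estimate of \cite{Hl} is $n+45$. Theorem \ref{T:values} gives the exact maximum for all $n<375$. It equals $n+45$ only when $n\equiv0$ or $10\pmod{55}$. The case $n=55$ is realized by the structure on $SO(11)$ studied in \cite{Hl}. The maximum is $n+28$ for $n=12$, and it is $n+29$ for
\[ n=11,\quad 13\le n\le18,\quad 21\le n\le27,\quad 32\le n\le36,\quad n=44,45. \]
For every other $n<375$ it is $n+36$.

\end{document}
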